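\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\scrM}{\mathcal{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Torsion and monodromy for cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smith's theorem that the monodromy of the universal smooth cubic threefold does not factor through the mapping class group of a surface of total genus five. A loop of order eleven forces the surface to be connected, and a loop of order three then gives a periodic map with $-2$ fixed points. Separately, we show that the corresponding assertion for L\"onne's Artin group is false.
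\end{abstract}

\maketitle

\section{Introduction}

Clemens and Griffiths \cite{CG} proved that a smooth cubic threefold is irrational by distinguishing its intermediate Jacobian from every product of Jacobians of curves. Smith \cite{Smith} formulated a topological counterpart, which distinguishes the monodromy of the family of all smooth cubics from that of every family of curves. This note deduces Smith's theorem from the traces of two diagonal symmetries.

\subsection{Result}

Let $\scrM_{3,3}\subset \bP H^0(\mathcal{O}_{\bP^4}(3))$ be the space of smooth cubic threefolds. Parallel transport in the universal family acts on $H^3(X;\bZ)\cong H_3(X;\bZ)\cong\bZ^{10}$, giving
\begin{equation}\label{eqn:monodromy}
\mu:\pi_1(\scrM_{3,3})\longrightarrow Sp(10;\bZ).
\end{equation}
Let $\Sigma=\sqcup_i\Sigma_{g_i}$ be a closed oriented surface with all $g_i>0$ and $\sum_i g_i=5$. Its mapping class group $\Gamma(\Sigma)=\pi_0\Diff^+(\Sigma)$, whose elements may permute components, acts on $H_1(\Sigma;\bZ)\cong\bZ^{10}$. We write $\Gamma_g=\Gamma(\Sigma_g)$.

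\begin{thm}\label{thm:main}
For no such $\Sigma$ does the monodromy \eqref{eqn:monodromy} factor through $\Gamma(\Sigma)\to Sp(10;\bZ)$.
\end{thm}

This is the main theorem of \cite{Smith}. It implies the same statement for the orbifold fundamental group of $\scrM_{3,3}/PGL_5(\bC)$, through which $\mu$ factors. The proof occupies Sections \ref{Sec:background} and \ref{Sec:proof}. It rests on the simple connectivity of $SL_5(\bC)$, the Lefschetz fixed point formula, and Nielsen's realisation theorem for one mapping class of order three.

\subsection{Irrational context}

The closest earlier argument is Beauville's proof that the Klein cubic is irrational \cite[Theorem 3]{Beauville}. He transfers symmetries of orders five and eleven to a hypothetical curve by the Torelli theorem, and counts fixed points. Our use of order eleven, both the trace computation and the exclusion of products, is taken from there. Zarhin \cite{Zarhin} used a symmetry of order three, different from ours, to show that intermediate Jacobians of cyclic cubics are not Jacobians. Realising symmetries as monodromy along orbits of the linear group is also a known device; see for instance \cite{RW}.

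What we add is that the resulting loops can be chosen of finite order, so that Nielsen's theorem can take the place of Torelli's, and that one symmetry of the Fermat cubic has a trace which is too large for any connected surface.

\subsection{Group-theoretic context}

The argument of \cite{Smith} starts from L\"onne's presentation \cite{Lonne} of $\pi_1(\scrM_{3,3})$ as a quotient of an Artin group $G$ on sixteen generators. It uses Thurston's classification, Castel's rigidity theorem \cite{Castel} and a case analysis of reduction systems to arrive at a configuration of curves on $\Sigma_5$, and then argues that this configuration cannot exist. None of these steps is needed here.

That argument uses only the relations of $G$, and the final corollary of \cite[Section 4]{Smith} accordingly asserts that even the composite $G\to Sp(10;\bZ)$ has no lift. This stronger assertion is false.

\begin{prop}\label{prop:artin}
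The composite $G\to\pi_1(\scrM_{3,3})\to Sp(10;\bZ)$ factors through $\Gamma_5$.
\end{prop}

Any proof of Theorem \ref{thm:main} must therefore use further relations, as ours does through torsion. We prove Proposition \ref{prop:artin} in Section \ref{Sec:curves}, which plays no part in the proof of the theorem. All comments on \cite{Smith} refer to the arXiv text; we have not seen the text of the journal version.

\section{Background}\label{Sec:background}

\subsection{Loops in the space of cubics}

\begin{lem}\label{lem:loop}
Let $g\in SL_5(\bC)$ preserve a smooth cubic $X\subset\bP^4$, and suppose $g^n=1$. There is $\gamma\in\pi_1(\scrM_{3,3},X)$ with $\gamma^n=1$ whose monodromy on $H_3(X;\bZ)$ is $g_*$.
\end{lem}

\begin{proof}
Choose a path $g_t$ in $SL_5(\bC)$ from $1$ to $g$, and let $\gamma$ be the loop $t\mapsto g_tX$. The maps $g_t:X\to g_tX$ trivialise the universal family over $[0,1]$, so the monodromy is $g_*$. The paths $t\mapsto g_tg^k$, for $k=0,\dots,n-1$, concatenate to a loop in $SL_5(\bC)$, whose image under $h\mapsto hX$ is $\gamma^n$. Since $SL_5(\bC)$ is simply connected, $\gamma^n=1$.
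\end{proof}

\subsection{Fixed points of periodic maps}

For a finite order diffeomorphism $f$ of a closed manifold $M$, with fixed locus $M^f$, the Lefschetz formula reads
\begin{equation}\label{eqn:lefschetz}
\sum_i(-1)^i\tr\big(f_*\,|\,H_i(M;\bQ)\big)=\chi(M^f).
\end{equation}
Outside degree three, the rational cohomology of a smooth cubic threefold $X$ has basis $1,H,H^2,H^3$, where $H$ is the hyperplane class. A linear symmetry $g$ of finite order therefore satisfies
\begin{equation}\label{eqn:trace}
\tr\big(g_*\,|\,H_3(X;\bQ)\big)=4-\chi(X^g).
\end{equation}

\begin{lem}\label{lem:bound}
An element of order three in $\Gamma_5$ has trace at most $2$ on $H_1(\Sigma_5;\bQ)$.
\end{lem}

\begin{proof}
By Nielsen's theorem \cite[Theorem 7.1]{FM}, the element is represented by an orientation-preserving isometry $f$ of order three for some hyperbolic metric. (For prime order this is quick: the element fixes a point of Teichm\"uller space, since otherwise the quotient would be a finite-dimensional $K(\bZ/3,1)$.) As $\Sigma_5$ is connected and $f\neq\mathrm{id}$, the fixed locus is finite. By \eqref{eqn:lefschetz}, its cardinality is $2-\tr(f_*\,|\,H_1(\Sigma_5;\bQ))$.
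\end{proof}

\section{Constraints from torsion}\label{Sec:proof}

\begin{lem}\label{lem:two}
There are $\alpha,\beta\in\pi_1(\scrM_{3,3})$ with
\[
\alpha^3=1,\quad \tr\mu(\alpha)=4,\qquad\qquad \beta^{11}=1,\quad \tr\mu(\beta)=-1.
\]
\end{lem}

\begin{proof}
Since $\scrM_{3,3}$ is connected, and changing the base-point affects neither orders nor traces, we may apply Lemma \ref{lem:loop} to two different cubics.

For $\alpha$, take the Fermat cubic $X=\{\sum_{j=0}^4x_j^3=0\}$ and
\[
g=\diag(\omega,\omega^{-1},1,1,1)\in SL_5(\bC),\qquad \omega=e^{2\pi i/3}.
\]
The fixed locus in $\bP^4$ consists of the plane $\{x_0=x_1=0\}$ and two coordinate points, which do not lie on $X$. So $X^g$ is a smooth plane cubic, $\chi(X^g)=0$, and \eqref{eqn:trace} gives trace $4$.

For $\beta$, take the Klein cubic\footnote{It is smooth. At a singular point $2x_jx_{j+1}=-x_{j-1}^2$ for all $j$. Multiplying these equations gives $33\prod_jx_j^2=0$, and $x_j=0$ implies $x_{j-1}=0$, so all coordinates would vanish.} $X=\{\sum_{j\in\bZ/5}x_j^2x_{j+1}=0\}$ and
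\[
g=\diag(\zeta,\zeta^9,\zeta^4,\zeta^3,\zeta^5)\in SL_5(\bC),\qquad \zeta=e^{2\pi i/11},
\]
which preserves each of the five monomials. The fixed locus in $\bP^4$ consists of the five coordinate points. All of them lie on $X$, so \eqref{eqn:trace} gives trace $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\rho:\pi_1(\scrM_{3,3})\to\Gamma(\Sigma)$ lifts $\mu$.

Since $\beta^{11}=1$ and $\Sigma$ has at most five components, $\rho(\beta)$ preserves each component. Since $\mu(\beta)\neq1$, it acts with order eleven on some $H_1(\Sigma_{g_i};\bQ)$. Its characteristic polynomial there is divisible by the irreducible polynomial $1+t+\dots+t^{10}$, so $2g_i\geq10$. Thus $\Sigma=\Sigma_5$ is connected.

Now $\rho(\alpha)\in\Gamma_5$ has trivial cube and has trace $4\neq10$ on $H_1(\Sigma_5;\bQ)$, so it has order three. This contradicts Lemma \ref{lem:bound}.
\end{proof}

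\section{Possible curve configurations}\label{Sec:curves}

We turn to Proposition \ref{prop:artin}. Identify $\{0,1\}^4$ with the set of subsets $I\subset\{1,2,3,4\}$. The group $G$ has generators $\sigma_I$; two of them braid if their indices are nested, and commute otherwise. As recalled in \cite[Section 2.1]{Smith}, $\sigma_I$ acts by the Picard--Lefschetz transvection in a vanishing cycle $v_I$, and the $v_I$ span $H_3(X;\bZ)$. By \cite{HL}, one has $\langle v_I,v_J\rangle=-(-1)^{|I|+|J|}$ for $I\subsetneq J$, and the pairing is zero if $I,J$ are not nested.

\begin{lem}\label{lem:curves}
There are sixteen oriented simple closed curves $c_I\subset\Sigma_5$ with the following properties. If $I\subsetneq J$, then $c_I,c_J$ have geometric intersection number one and $\langle c_I,c_J\rangle=1$. If $I,J$ are not nested, then $c_I,c_J$ are disjoint.
\end{lem}

\begin{proof}
\emph{A surface of genus four.} Take twelve copies of $[0,1]^2$, indexed by the even permutations $ijkl$ of $1234$. By translations, glue the right edge of $ijkl$ to the left edge of $jilk$, and the top edge of $ijkl$ to the bottom edge of $iklj$. This gives a closed connected oriented surface $S$. Moving left, down, right and up around the bottom left corner of $ijkl$, one visits
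\[
ijkl\to jilk\to jkil\to kjli\to klij.
\]
Each vertex is thus the bottom left corner of exactly two squares, $ijkl$ and $klij$. Hence $\chi(S)=6-24+12=-6$, and $S$ has genus four.

\emph{Fourteen curves.} In the square $ijkl$ draw four labelled, oriented segments:
\[
\begin{array}{c|cccc}
\text{segment} & x=\tfrac12 & y=\tfrac12 & y=x+\tfrac12 & y=x-\tfrac12\\[2pt] \hline
\text{label} & \{i\} & \{i,j\} & \{i,j,k\} & \{i,j,l\}\\
\text{direction} & (0,1) & (-1,0) & (-1,-1) & (-1,-1)
\end{array}
\]
The labels match across the gluings. For $|I|=1,2,3$, the segments labelled $I$ (three, two and six of them respectively) form one simple closed curve $c_I$. Crossings occur only at centres of squares and midpoints of edges. At the centre, top midpoint and left midpoint of $ijkl$, the labels which cross are respectively
\[
\{i\}\subset\{i,j\},\qquad \{i\}\subset\{i,j,k\},\qquad \{i,j\}\subset\{i,j,k\}.
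\]
Each nested pair occurs exactly once, because it prescribes two entries of the even permutation $ijkl$ and hence determines it. The table shows that all three signs are positive.

\emph{The remaining two curves.} The top left corner of $4321$ is the bottom left corner of $4213$, and hence of $1342$. Consider the arc which runs straight from $(\frac25,\frac35)$ to $(0,1)$ in $4321$, and then straight from $(0,0)$ to $(\frac35,\frac25)$ in $1342$. It crosses $c_{234}$ and $c_1$ once each and misses the other twelve curves. Attach a handle to $S$ at small discs around its ends, obtaining $\Sigma_5$, and close the arc over the handle to a simple closed curve $b$. Then $\langle b,c_1\rangle=\langle b,c_{234}\rangle=1$. Let $m$ be the belt circle of the handle, oriented so that $\langle b,m\rangle=1$.

Write $\tau_c$ for the Dehn twist acting on homology by $z\mapsto z+\langle z,c\rangle c$, and set
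\[
c_\emptyset=\tau_{c_1}\tau_{c_{234}}^{-1}(b),\qquad [c_\emptyset]=[b]+[c_1]-[c_{234}].
\]
Like $b$, this curve meets each of the disjoint curves $c_1,c_{234},m$ once, positively. Each of the other twelve indices $I$ is nested with exactly one of $\{1\}$ and $\{2,3,4\}$. So $c_I$ misses $b$ and crosses $c_1\cup c_{234}$ once, and therefore meets $c_\emptyset$ once. The sign $\langle c_\emptyset,c_I\rangle$ is $\langle c_1,c_I\rangle=1$ if $1\in I$, and $-\langle c_{234},c_I\rangle=1$ otherwise.

Finally, let $c_{1234}$ be $\tau_m^{-1}(c_\emptyset)$ with its orientation reversed, so that $[c_{1234}]=[m]-[c_\emptyset]$. Since $m$ misses the first fourteen curves and meets $c_\emptyset$ once, $c_{1234}$ has geometric intersection number one with each of the other fifteen $c_I$, and $\langle c_I,c_{1234}\rangle=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:artin}]
Twists in disjoint curves commute, and twists in curves meeting once braid. So for either fixed sign $\varepsilon$, the assignment $\sigma_I\mapsto\tau_{c_I}^{\varepsilon}$ defines a homomorphism $G\to\Gamma_5$.

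After reversing the orientation of $\Sigma_5$, the classes $[c_I]$ and $(-1)^{|I|}v_I$ have the same intersection matrix. Equip $\bZ^{16}$ with this form. The surjection $\bZ^{16}\to H_3(X;\bZ)$ gives a splitting $\bZ^{16}=R\oplus L$, where the kernel $R$ is the radical and $L$ is unimodular of rank ten. The form-preserving map $\bZ^{16}\to H_1(\Sigma_5;\bZ)$ must then send $L$ isomorphically onto the target, and so must kill $R$. We obtain an isometry $H_3(X;\bZ)\cong H_1(\Sigma_5;\bZ)$ taking $v_I$ to $\pm[c_I]$. Choosing $\varepsilon$ to match the sign in the Picard--Lefschetz formula gives the required lift.
\end{proof}

\begin{rmk}
The twelve-curve pattern excluded in \cite[Section 4]{Smith} is part of the configuration of Lemma \ref{lem:curves}. By Theorem \ref{thm:main}, the lift just constructed does not descend to $\pi_1(\scrM_{3,3})$.
\end{rmk}

\begin{thebibliography}{RW23}

\bibitem[Bea16]{Beauville} A.~Beauville, \emph{The L\"uroth problem}, in: Rationality problems in algebraic geometry, Lecture Notes in Math. 2172, Springer, 2016; arXiv:1507.02476.

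\bibitem[Cas16]{Castel} F.~Castel, \emph{Geometric representations of the braid groups}, Ast\'erisque 378 (2016); arXiv:1104.3698.

\bibitem[CG72]{CG} C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) 95 (1972), 281--356.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[HL74]{HL} A.~Hefez and F.~Lazzeri, \emph{The intersection matrix of Brieskorn singularities}, Invent. Math. 25 (1974), 143--157.

\bibitem[L\"on09]{Lonne} M.~L\"onne, \emph{Fundamental groups of projective discriminant complements}, Duke Math. J. 150 (2009), 357--405.

\bibitem[RW23]{RW} O.~Randal-Williams, \emph{Monodromy and mapping class groups of 3-dimensional hypersurfaces}, arXiv:2308.06397.

\bibitem[Smi19]{Smith} I.~Smith, \emph{Irrationality and monodromy for cubic threefolds}, arXiv:1908.06667. Journal version: Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 1257--1284.

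\bibitem[Zar06]{Zarhin} Yu.~G.~Zarhin, \emph{Cubic surfaces and cubic threefolds, jacobians and intermediate jacobians}, arXiv:math/0610138.

\end{thebibliography}

\end{document}
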